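# Exact relations between the shape functions of event shapes in $e^+e^-$ annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shape functions that resum the power corrections $1/(Qe)^n$ to two-jet event shapes. Boost invariance is known to relate their first moments. We show that, combined with positivity of the energy flow, it constrains them to all orders in the power expansion. The soft $C$-parameter is an average of boosted thrusts. As a result, its shape function is strictly narrower than that of the thrust, and the difference is bounded by integrals of the hemisphere shape function. We find all pairs of linear event shapes that are ordered in this way. We also derive a condition that every hemisphere shape function must satisfy, and prove that it is sufficient for regular functions. Finally, we obtain optimal bounds on the lowest nonperturbative parameters of the $C$-parameter and the heavy-jet mass. The results use no hadronization model and hold for any positive, boost-invariant definition of the shape functions.

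## 1 Introduction

Hadronization modifies the event shape distributions in $e^+e^-$ annihilation by inverse powers of the energy $Q$. Near the two-jet limit the expansion parameter is $\Lambda_{QCD}/(Qe)$, and in the peak region all its powers matter. They are resummed by a $Q$-independent shape function [1, 2]. For $e=t=1-T$ and $e=C$ one has, up to corrections in $1/(Q^2e)$,

$$
\frac1{\sigma_{tot}}\frac{d\sigma}{de}=\int d\epsilon\, f_e(\epsilon)\,\frac{d\sigma_{PT}}{de}\Big(e-\frac{c_e\,\epsilon}{Q}\Big),\qquad c_t=1,\quad c_C=\frac{3\pi}2 . \tag{1}
$$

Here $f_t$ is the distribution of $\epsilon_L+\epsilon_R$ obtained from the hemisphere shape function $f(\epsilon_L,\epsilon_R)$, which also governs the heavy-jet mass. In [2, 3] all three observables were described by one function, by setting $f_C=f_t$ and choosing

$$
f\propto(\epsilon_L\epsilon_R)^{a-1}\exp\Big(-\frac{\epsilon_L^2+\epsilon_R^2+2b\,\epsilon_L\epsilon_R}{\Lambda^2}\Big),\qquad a=2,\quad b=-0.4,\quad \Lambda=0.55\ \mathrm{GeV}. \tag{2}
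$$

Only a small part of this universality has been derived. Lee and Sterman [4] proved from boost invariance that the first moments of $f_t$ and $f_C$ agree, and hadron mass effects were analysed in [5]. The known relations between higher moments of different event shapes rest on approximations. Gardi and Magnea [6] found from renormalons that $f_C\ne f_t$, with smaller subleading corrections for $C$. The scaling rule for angularities [7] neglects correlations in the soft radiation.

In general, the higher moments are integrals of multi-point energy flow correlators [4, 8, 9], which the symmetries do not determine. Precision studies therefore introduce a separate shape function for $C$ [10] and expand $f$ in a general basis [11].

We shall show that these functions are nevertheless tied together by exact inequalities. The additional input is positivity of the energy flow, which has recently been used to bound energy correlators [12]. The main result is the two-sided bound (9), which replaces the assumption $f_C=f_t$ at all orders in $1/(Qe)$. Equations (12) and (15) identify the ordered pairs of event shapes and the admissible functions $f$. Equations (19) and (21) are optimal bounds on the lowest moments. To our knowledge these relations are new.

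## 2 Event shape distributions

In the two-jet limit the soft particles are emitted by two light-like Wilson lines. We describe a soft state by its transverse energy flow in rapidity [4, 5],

$$
\mathcal E(dy)=\sum_i m_{T,i}\,\delta(y-y_i)\,dy,\qquad m_T^2=p_T^2+m^2 , \tag{3}
$$

and denote by $\langle\dots\rangle$ the average with the squared Wilson line amplitude. We use two properties of this average.

**(A)** It is a probability average over non-negative measures $\mathcal E$, and the moments of $f$ are finite.

**(B)** It is invariant under boosts, $y\to y+y_0$, and under $y\to-y$.

These are the properties of the definition in [1, 2], where the sum over states is cut off in transverse momentum. We call any average obeying (A) and (B) an *ensemble*. Continuous flows are allowed, as limits of many soft particles. A bound is called optimal if it cannot be improved within the class of ensembles.

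Let us place the boundary between the hemispheres at an arbitrary rapidity $y$:

$$
\epsilon_R(y)=\int_{y'>y}e^{y-y'}\mathcal E(dy'),\qquad \epsilon_L(y)=\int_{y'\le y}e^{y'-y}\mathcal E(dy'). \tag{4}
$$

By (B), this pair has the distribution $f$ for every $y$. The same boost underlies the known relations between soft functions with asymmetric hemispheres (see e.g. [13]). The sum $s=\epsilon_R+\epsilon_L=\int e^{-|y-y'|}\mathcal E(dy')$ and the difference $u=\epsilon_R-\epsilon_L$ satisfy, event by event,

$$
ds=u\,dy,\qquad du=s\,dy-2\,\mathcal E(dy). \tag{5}
$$

Thus $s(y)$ is continuous, while $u(y)$ is right-continuous and jumps only downwards. The thrust shape function $f_t$ is the distribution of $s$. The function $f_C$ is the distribution of

$$
\epsilon_C=\frac2\pi\int\frac{\mathcal E(dy)}{\cosh y}. \tag{6}
$$

For massive hadrons, $s$ refers to the sum of the hemisphere masses, and (6) to the form $6\sum p^+p^-/(p^++p^-)$ of the soft contribution to $QC$.

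The starting point is the pair of identities $(1-\partial_y^2)\,e^{-|y|}=2\delta(y)$ and $(1-\partial_y^2)\cosh^{-1}y=2\cosh^{-3}y$, where the exponents denote powers. They give

$$
\epsilon_C=\int dy\,K(y)\,s(y),\qquad K(y)=\frac{2}{\pi\cosh^3y}. \tag{7}
$$

The kernel is positive, and its Fourier transform is

$$
\hat K(k)=\frac{1+k^2}{\cosh(\pi k/2)}=1-\kappa k^2+\dots,\qquad \kappa=\frac{\pi^2}8-1\approx0.234 . \tag{8}
$$

Hence $\int K=1$ and $\int y^2K=2\kappa$. In each event, $\epsilon_C$ is an average of boosted thrusts, all of which have the same distribution. This leads to our main result.

*In every ensemble, and for every convex function $\varphi$ with a continuous, polynomially bounded second derivative,*

$$
0\ \le\ \langle\varphi(s)\rangle-\langle\varphi(\epsilon_C)\rangle\ \le\ \kappa\,\langle u^2\rangle^{1/2}\,\big\langle u^2\,\varphi''(s)^2\big\rangle^{1/2}. \tag{9}
$$

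*The left inequality holds for every convex $\varphi$. For strictly convex $\varphi$ it is strict, unless the flow is uniform in rapidity in almost every event. The constant $\kappa$ is optimal.*

The resulting bounds on $\langle\varphi(\epsilon_C)\rangle$ involve only the hemisphere function $f$.

To prove the left inequality, apply Jensen's inequality to (7), $\varphi(\epsilon_C)\le\int dy\,K(y)\varphi(s(y))$, and average using (B). This is the standard mechanism behind the convex order of distributions [14]. For strictly convex $\varphi$, equality requires $s(y)$ to be constant, and (5) then gives $\mathcal E(dy)=\frac12 s\,dy$. A state containing particles is never of this form. The relation $f_C=f_t$ therefore cannot be exact, whatever the dynamics of hadronization.

For the right inequality, convexity gives $\varphi(s(0))-\varphi(\epsilon_C)\le\varphi'(s(0))\,[s(0)-\epsilon_C]$. By boost invariance,

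$$
\langle\varphi'(s(0))\,[s(0)-s(-y)]\rangle=\langle\varphi'(s(y))\,[s(y)-s(0)]\rangle .
$$

Since $K$ is even, we may symmetrize and then use $ds=u\,dy$:

$$
\begin{aligned}
\langle\varphi(s)\rangle-\langle\varphi(\epsilon_C)\rangle
&\le\frac12\int dy\,K(y)\,\big\langle[\varphi'(s(y))-\varphi'(s(0))]\,[s(y)-s(0)]\big\rangle\\
&=\frac12\int dy\,K(y)\int_0^y\!dy_1\int_0^y\!dy_2\,\big\langle\varphi''(s(y_1))\,u(y_1)\,u(y_2)\big\rangle .
\end{aligned} \tag{10}
$$

By the Cauchy–Schwarz inequality and (B), the last average is at most $\langle u^2\varphi''(s)^2\rangle^{1/2}\langle u^2\rangle^{1/2}$. The integrals give $\frac12\int y^2K=\kappa$, which proves (9).

To see that $\kappa$ is optimal, take $\varphi=\epsilon^2$ and a flow proportional to $1+\cos(ky+\theta)$ with a random phase $\theta$. The difference in (9) equals $\langle u^2\rangle(1-\hat K^2)/k^2$. Its ratio to the right-hand side, $2\kappa\langle u^2\rangle$, tends to one as $k\to0$.

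We can now correct the single-function description of the $C$-distribution. Define $h(\epsilon)=\langle(s-\epsilon)_+\rangle-\langle(\epsilon_C-\epsilon)_+\rangle$, where $x_+=\max(x,0)$. This function vanishes for $\epsilon\le0$ because the means agree, and $2\int h=\langle s^2\rangle-\langle\epsilon_C^2\rangle$. It follows from (9) that

$$
f_C=f_t-h'',\qquad h\ge0,\qquad \int d\epsilon\,h(\epsilon)\le\kappa\,\big\langle(\epsilon_L-\epsilon_R)^2\big\rangle . \tag{11}
$$

The term missing from the formula of [2, 3] is thus $-(3\pi/2Q)^2$ times the second derivative of the perturbative spectrum, smeared with a positive function of bounded total weight. Since (1) becomes a product under a Laplace transform, the choice $\varphi=e^{-\nu\epsilon}$ in (9) also bounds the transformed $C$-distribution from both sides, including in the peak region.

Let us determine how far the ordering extends. Consider linear event shapes $\epsilon_w=\int w(y)\,\mathcal E(dy)$ with even, continuous, non-negative weights normalized to $\int w=2$.

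*The inequality $\langle\varphi(\epsilon_{w_2})\rangle\le\langle\varphi(\epsilon_{w_1})\rangle$ holds for all convex $\varphi$ and all ensembles if and only if, for some probability measure $P$,*

$$
w_2(y)=\int P(dy')\,w_1(y-y'). \tag{12}
$$

Sufficiency follows from Jensen's inequality as before. For necessity, note first that the functions $P*w_1$ form a closed convex set in $L^1$. Indeed, if $P_n*w_1\to w$, a subsequence of $P_n$ converges vaguely to some $P$ with $w=P*w_1$, and $\int w=2$ forces $P$ to have unit mass. If $w_2$ lies outside this set, the Hahn–Banach theorem provides a bounded function $g$ with

$$
\int w_2\,g>M\equiv\sup_y\int dy'\,w_1(y'-y)\,g(y').
$$

Adding a constant, we may assume $g\ge0$. Let $g_L$ be the periodic extension of $g(y)(1-|y|/L)$ from $[-L,L]$. As $L\to\infty$, we have $\int w_2\,g_L\to\int w_2\,g$, while $\sup_y\int dy'\,w_1(y'-y)g_L(y')\le M+o(1)$. The last bound holds because $g_L\le g$ inside the interval and $g_L$ is uniformly small at bounded distance from its ends.

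Now form an ensemble by translating and reflecting the flow $g_L(y)\,dy$ at random. For large $L$ there is an $M'$ that $\epsilon_{w_1}$ never exceeds, but that $\epsilon_{w_2}$ exceeds with positive probability. The function $\varphi=(\epsilon-M')_+$ violates the inequality, which completes the proof.

When $w_1$ is the thrust weight, (12) reduces to $w_2-w_2''\ge0$. For the angularities $\tau_\alpha$ with $\alpha<1$, the normalized weight is $\beta e^{-\beta|y|}$ with $\beta=1-\alpha$. Dividing the Fourier transforms shows that (12) holds whenever $\beta_2<\beta_1$, with

$$
P(dy)=\Big[\frac{\beta_2^2}{\beta_1^2}\,\delta(y)+\Big(1-\frac{\beta_2^2}{\beta_1^2}\Big)\frac{\beta_2}2\,e^{-\beta_2|y|}\Big]dy . \tag{13}
$$

The shape function of $(1-\alpha)Q\tau_\alpha$ therefore broadens monotonically as $\alpha$ decreases. Unlike the scaling rule of [7], this holds in the presence of arbitrary correlations.

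We next turn to $f$ itself, which is usually required only to be positive, symmetric and normalized. Let $p(s,u)=\frac12f(\epsilon_L,\epsilon_R)$ be its density on the wedge $|u|\le s$. For a smooth test function $F(s,u)$, Eq. (5) gives

$$
F\Big|_{y=0}^{y=1}=\int_0^1dy\,(u\,\partial_sF+s\,\partial_uF)-2\int_{(0,1]}\mathcal E(dy)\int_0^1d\xi\;\partial_uF\big(s(y),\,u(y)+2\xi\,\mathcal E(\{y\})\big). \tag{14}
$$

The $\xi$-integral accounts for the finite jump of $u$ when a particle crosses the boundary.

The left-hand side averages to zero by (B), as in the rate conservation laws of queueing theory [15]. The last term averages to $-2\int J\,\partial_uF$, which defines a non-negative measure $J$ on the wedge. Physically, $J/p$ is the mean energy flow at the hemisphere boundary for given $\epsilon_L$ and $\epsilon_R$. We obtain $\partial_s(up)+\partial_u(sp)=2\partial_uJ$ in the sense of distributions.

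Introduce $\Psi(s,u)=\int_u^\infty du'\,u'p(s,u')$. It vanishes outside the wedge because $p$ is even in $u$. Substituting $up=-\partial_u\Psi$ and integrating in $u$, we arrive at the Ward identity

$$
s\,p(s,u)-\partial_s\Psi(s,u)=2J(s,u)\ \ge\ 0 . \tag{15}
$$

Call a normalized density $p$ *regular* if it is even in $u$, has finite moments, and is positive and smooth in the open wedge, with $\Psi$ smooth there and tending to zero at the boundary and at infinity.

*Every hemisphere shape function satisfies (15). Conversely, every regular $p$ with $sp\ge\partial_s\Psi$ is the hemisphere shape function of some ensemble.*

To prove the converse, consider the dynamical system

$$
\frac{ds}{dy}=-\frac{\partial_u\Psi}{p}=u,\qquad \frac{du}{dy}=\frac{\partial_s\Psi}{p}. \tag{16}
$$

It conserves $\Psi$, whose positive level sets are compact subsets of the open wedge. Its trajectories are therefore bounded and exist for all $y$. It preserves the density $p$, since the current $(-\partial_u\Psi,\partial_s\Psi)$ has zero divergence, and it is symmetric under $(y,u)\to(-y,-u)$.

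Draw the initial point from $p$ and set $\mathcal E(dy)=\frac12(s-du/dy)\,dy$. This flow is non-negative by hypothesis, and it obeys (B). The only bounded solution of $s-s''=2\,d\mathcal E/dy$ is $s=e^{-|y|}*\mathcal E$. Hence $s$ and $u$ are the hemisphere variables of this ensemble, as required.

The condition is not automatic. For example, a regular-looking continuous $f$ that vanishes on the diagonal $\epsilon_L=\epsilon_R$ is excluded: the non-negative function $\Psi(s,0)$ would start from zero and never increase. The ansatz (2) passes the test. It has the form $p=H(s^2-u^2)\,e^{-s^2/\Lambda^2}$, which gives $J=s\Psi/\Lambda^2\ge0$.

For the Laplace transform $\tilde f(\nu_L,\nu_R)$, the choice $F=e^{-\nu_L\epsilon_L-\nu_R\epsilon_R}$ in (14) yields

$$
\frac{\partial}{\partial\eta}\,\tilde f(\nu e^{-\eta},\nu e^{\eta})=-2\nu\sinh\eta\;\tilde J(\nu e^{-\eta},\nu e^{\eta}),\qquad \tilde J\ge0 . \tag{17}
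$$

At fixed $\nu_L\nu_R$, the transform decreases away from $\nu_L=\nu_R$. The standard ultraviolet renormalization multiplies $\tilde f$ by a positive function of $\nu_L\nu_R$ alone [11, 16]. Granted this renormalization, the monotonicity survives removal of the cutoff and holds for the full hemisphere soft function.

## 3 Moments

The coefficients of the $1/(Qe)^n$ corrections in (1) are the moments $\lambda_n=\langle s^n\rangle$ and $\lambda_n^C=\langle\epsilon_C^n\rangle$. The known equality $\lambda_1^C=\lambda_1$ is the linear case of (9). For every $n\ge2$ and any ensemble of particles we find

$$
\lambda_n-\kappa\,n(n-1)\,\langle u^2\rangle^{1/2}\langle u^2s^{2n-4}\rangle^{1/2}\ \le\ \lambda_n^C\ <\ \lambda_n . \tag{18}
$$

The upper bound also holds for the conventional $C$-parameter with massive hadrons, because $p_T^2/|\vec p\,|\le m_T^2/E$ for each particle. We do not claim the lower bound for that definition.

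For $n=2$ the lower bound can be sharpened. Let $V=\lambda_2-\lambda_1^2>0$. By Bochner's theorem, the covariance of $s(y)$ and $s(0)$ is $V\int\rho(dk)\,e^{iky}$ for some probability measure $\rho$. Equations (5) and (7) give

$$
x\equiv\frac{\langle u^2\rangle}{V}=\int\rho(dk)\,k^2,\qquad \frac{\lambda_2^C-\lambda_1^2}{V}=\int\rho(dk)\,\hat K(k)^2 .
$$

In terms of the correlation coefficient $r$ of $\epsilon_L$ and $\epsilon_R$, one has $x=(1-r)/(1+r)$. The product formula for $\cosh$ gives

$$
\hat K^2=\prod_{j\ge1}\Big(1+\frac{k^2}{(2j+1)^2}\Big)^{-2}.
$$

Its logarithm is convex in $k^2$, so $\hat K^2$ is convex in $k^2$ too. Jensen's inequality now yields

$$
\frac{(1+x)^2}{\cosh^2(\pi\sqrt x/2)}\ \le\ \frac{\lambda_2^C-\lambda_1^2}{\lambda_2-\lambda_1^2}\ <\ 1 . \tag{19}
$$

Both limits are optimal at given $x>0$. The lower one is attained by the flow $\frac12\lambda_1[1+c\cos(\sqrt x\,y+\theta)]$ with random $\theta$ and $0<c\le1$. The upper one is approached by adding to a uniform flow of random, sufficiently large height a modulation with $k\to\infty$ at fixed $\langle u^2\rangle$. For uncorrelated hemispheres the lower limit is $0.635$. Independent emission gives $8/\pi^2\approx0.81$, inside the allowed range.

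As an illustration, take the ansatz (2). Its moments are the elementary integrals

$$
\lambda_n=\Lambda^n\,\Gamma\Big(2+\frac n2\Big)\frac{I_n}{I_0},\qquad I_n=\int_0^1\frac{(1-v^2)\,dv}{(0.3+0.7v^2)^{2+n/2}},
$$

and scaling gives $0.3\lambda_2+0.7\langle u^2\rangle=2\Lambda^2$. Thus $\lambda_1\approx1.220$ GeV, $\lambda_2\approx1.701$ GeV$^2$ and $\langle u^2\rangle\approx0.135$ GeV$^2$, so that $x\approx0.63$. To the precision shown, (19) becomes

$$
1.647\ \mathrm{GeV}^2\le\lambda_2^C<1.701\ \mathrm{GeV}^2 . \tag{20}
$$

For this $f$, the hemisphere function fixes the second moment of $f_C$ to about 3%. The quantity $\langle u^2\rangle$ entered only the heavy-jet mass in [3]. We see that it also controls the departure of the $C$-parameter from universality.

It remains to ask whether the thrust restricts the heavy-jet mass parameters. These include $\langle u^2\rangle$, which multiplies the correction $\delta\lambda_2$ of [3], and $\langle|u|\rangle=2\Upsilon_{0,0}$, the lowest of the additional parameters of [11]. Define

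$$
X(z)=z\coth z,\qquad Y(z)=\frac{z^2}{\sinh^2z},\qquad W=\frac{X+Y}2 .
$$

The function $W$ increases from $1$ to $\infty$, as the series below shows.

*Let $z\ge0$ be fixed by $\lambda_2/\lambda_1^2=W(z)$. Then*

$$
\langle|u|\rangle\le\lambda_1\tanh\frac z2,\qquad \langle u^2\rangle\le\frac{\lambda_1^2}2\,\big[X(z)-Y(z)\big], \tag{21}
$$

*and both bounds are attained for all $\lambda_1$ and $\lambda_2$.*

Equality holds for a *comb*, a randomly translated array of equal particles with rapidity spacing $2z$. Between two neighbours, $s=m\cosh y$ and $u=m\sinh y$ with $|y|<z$. Averaging over $y$ gives

$$
\langle s^2\rangle=\langle s\rangle^2\,W,\qquad \langle u^2\rangle=\langle s\rangle^2\,\frac{X-Y}2,\qquad \langle|u|\rangle=\langle s\rangle\tanh\frac z2 . \tag{22}
$$

The value $z=0$ corresponds to a uniform flow.

The proof of (21) begins with a reduction to combs. Let $R(s)$ be a quadratic polynomial, and let $G(u)$ be a positive multiple of $|u|$ or $u^2$. We claim that if $\langle R(s)-G(u)\rangle\ge0$ for all combs, then the same is true in every ensemble.

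The case $z=0$ shows that $R\ge0$, so the set $u=0$ contributes a non-negative amount. By reflection symmetry it suffices to treat $u>0$. Since $u$ is right-continuous and jumps only downwards, the set $u>0$ consists of open intervals of rapidity. They are almost surely finite, because a stationary $s(y)$ returns arbitrarily close to its earlier values and cannot be strictly monotonic on a half-line.

Each interval starts at $u=0$, and along it $s$ grows from some $m$ to some $m\cosh z'$. By (5), $s^2-u^2$ does not decrease there, so $u\le\sqrt{s^2-m^2}$. Moreover, $[R(s)-G(u)]/u$ is non-increasing in $u$. Therefore

$$
\int dy\,(R-G)=\int_m^{m\cosh z'}\!\!ds\,\frac{R(s)-G(u)}{u}\ \ge\ \int_0^{z'}dy\,\big[R(m\cosh y)-G(m\sinh y)\big]\ \ge\ 0 . \tag{23}
$$

Sum (23) over the intervals shorter than $\ell$ that meet $[0,L]$, average, and divide by $L$. The end effects are $O(\ell/L)$. Taking $L\to\infty$ and then $\ell\to\infty$ proves the claim.

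We may now assume $z>0$, since for $z=0$ the variable $s$ is constant and $u=0$. For the first bound, put $T=\tanh(z/2)$. Then $X=(1+T^2)\,\mathrm{artanh}\,T/T$ and $\sqrt Y=(1-T^2)\,\mathrm{artanh}\,T/T$, which gives

$$
2W=2+\sum_{j\ge1}\frac{4(j-1)}{4j^2-1}\,T^{2j}+\Big(\sum_{j\ge1}\frac{2\,T^{2j}}{4j^2-1}\Big)^2 .
$$

All Taylor coefficients $W_j$ of $W$ in $T^2$ are non-negative. Thus $\sqrt W$ is the Euclidean norm of the vector with components $\sqrt{W_j}\,T^j$, and so it is convex and increasing in $T$.

Let $A+BT$, with $B>0$, be its tangent at the given value of $z$. By (22), every comb obeys

$$
\langle s^2\rangle+\lambda_2\ \ge\ 2\sqrt{\lambda_2}\,\langle s^2\rangle^{1/2}\ \ge\ 2\sqrt{\lambda_2}\,\big(A\langle s\rangle+B\langle|u|\rangle\big),
$$

where $\lambda_2$ is treated as a fixed number. The outer inequality has the form required by the reduction, so it holds in the given ensemble. There it reads $\sqrt{\lambda_2}\ge A\lambda_1+B\langle|u|\rangle$. Since $\sqrt{\lambda_2}=\lambda_1(A+BT)$, the first bound follows.

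For the second bound, $X$ increases with $z$, and

$$
c\equiv-\frac{dY}{dX}=\frac{z}{\sinh z}\;\frac{\int_0^zdy\;y\sinh y}{\int_0^zdy\,\sinh^2y}.
$$

The second factor is a weighted mean of the decreasing function $y/\sinh y$. Both factors therefore decrease from one, so $0<c<1$ and $Y$ is a convex function of $X$. Its tangent at the given $z$ yields $Y+cX\ge\gamma$ for all combs, with a constant $\gamma>0$. By (22),

$$
(1+c)\langle s^2\rangle-(1-c)\langle u^2\rangle\ \ge\ \gamma\langle s\rangle^2\ \ge\ \gamma\,\big(2\lambda_1\langle s\rangle-\lambda_1^2\big).
$$

The outer inequality again extends to every ensemble. It is an equality for the comb with the given $\lambda_1$ and $\lambda_2$, which proves the second bound.

Mixing this comb with uniform flows that have the same $\lambda_1$ and $\lambda_2$ produces every smaller value of $\langle u^2\rangle$. Equation (21) therefore describes the complete allowed region of the first and second moments of $f$. For a narrow thrust shape function the limit on $\langle u^2\rangle$ behaves as $\lambda_1\sqrt{5V}$, whereas positivity of $f$ alone would allow $\langle u^2\rangle=\lambda_2$. The ansatz (2) has $z\approx1.8$ and lies well inside the allowed region.

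## 4 Conclusion

Boost invariance and positivity relate the shape functions of different event shapes at every order in $1/(Qe)$. The exact equality of $f_C$ and $f_t$ is impossible. In its place we have the two-sided bound (9), which fixes the sign of the difference and limits its size through the hemisphere function. The criterion (12) gives all orderings of this type among linear event shapes. The Ward identity (15) is the only restriction that these principles place on a regular hemisphere function. The optimal bounds (19) and (21) connect parameters that have so far been treated as independent, and can be imposed in joint fits of the thrust, the $C$-parameter and the heavy-jet mass.

These results have a definite scope. They are exact consequences of (A) and (B), while their application to cross sections relies on the factorization (1), taken from [1, 2]. Three-jet effects, corrections on the collinear scale and the anomalous scaling of power corrections [17] are not addressed. In $\overline{\rm MS}$-based schemes the subtractions need not preserve (A). Apart from the monotonicity in (17), our inequalities should be applied to parameters in those schemes only after conversion to a positive, boost-invariant cutoff scheme. We have not computed that conversion, and we have made no new comparison with data.
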